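# Invariants of tensor products for quantum affine algebras: an exact formula and PSPACE-completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stroppel asked for the dimension $h(w)$ of the space of invariants in an arbitrary tensor product $w$ of two-dimensional evaluation modules of $U_q\widehat{\mathfrak{sl}}_2$. We prove that $h(w)$ is the Cohen–Macaulay type of an explicit subspace arrangement indexed by arc configurations. This proves three conjectures of Grigorev and Mukhin. We then prove that $h$ encodes the dimension of every Artinian algebra defined by squares of rational linear forms, and that deciding the parity of $h(w)$ is PSPACE-complete. So $h$ has no counting rule, even with signs, unless $\mathrm{PSPACE}=\oplus\mathrm P$. The results extend to every quantum affine algebra.

## 1. Introduction

Let $q\in\mathbb C^\times$ not be a root of unity, and let $U=U_q\widehat{\mathfrak{sl}}_2$ at level zero, with the conventions of [GM]. For $a\in\mathbb Z$ let $V_a$ be the two-dimensional evaluation module with parameter $q^{2a}$. (Our letter $a$ is the letter $2a$ of [GM].) For a word $w=a_1\cdots a_m$ put
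$$V_w=V_{a_1}\otimes\cdots\otimes V_{a_m},\qquad h(w)=\dim\operatorname{Hom}_U(\mathbf 1,V_w),$$
where $\mathbf 1$ is the trivial module. The dual of a word is a word, so $h$ gives the dimension of every space $\operatorname{Hom}_U(V_u,V_v)$. Determining $h$ is Stroppel's question, and it is the main problem of [GM].

An *arc configuration* of $w$ is a partition of $\{1,\dots,m\}$ into pairs $i<j$ with $a_j=a_i+1$. Let $\operatorname{Conf}(w)$ be the set of these.

**Previous results.** Grigorev and Mukhin [GM] proved that $h(w)\ne0$ exactly when $\operatorname{Conf}(w)\neq\varnothing$. They bounded $h(w)$ below and above by the numbers of "irreducible" and "steady" configurations, showed that neither bound is sharp, and computed $h$ up to length 10 and in several families. Brito and Chari [BC] determined the homomorphisms between Weyl modules, that is, ordered products, in type $A$. Those spaces have dimension at most one. Grigorev and Mukhin conjectured that $\operatorname{Conf}(w)$ determines $h(w)$, and sought a rule selecting exactly $h(w)$ configurations.

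### The formula

Define the reduced subspace arrangement
$$Z_w=\bigcup_{C\in\operatorname{Conf}(w)}\{x\in\mathbb C^m:\ x_i=x_j\text{ for all }\{i,j\}\in C\}.$$

**Theorem A.** *If $\operatorname{Conf}(w)=\varnothing$, then $h(w)=0$. Otherwise $m=2n$, the arrangement $Z_w$ is Cohen–Macaulay, and $h(w)$ is its Cohen–Macaulay type at the origin. Explicitly,*
$$h(w)=\dim\operatorname{Soc}\Big(\mathbb C[Z_w]\Big/\big(\textstyle\sum_i x_i,\ \sum_i x_i^2,\ \dots,\ \sum_i x_i^n\big)\Big).$$
*The same formula holds for any quantum affine algebra, with $q$ an indeterminate, if $V_a$ denotes the $a$-th iterated dual of a fixed fundamental module.*

For example, $010121$ has three configurations. Modulo the diagonal, $Z_w$ is the cone over a chain of three lines spanning $\mathbb P^3$. This degenerate twisted cubic has type 2, in agreement with the table in [GM].

The type of a product is the product of the types. So Theorem A gives Conjectures 6.23, 11.2 and 11.3 of [GM]. (Non-integral letters reduce to integral ones by [GM, Prop. 3.8].)

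**Corollary 1.** *The number $h(w)$ depends only on $\operatorname{Conf}(w)$. If $w$ is a shuffle of $u$ and $v$, and no arc configuration of $w$ joins a letter of $u$ to a letter of $v$, then $h(w)=h(u)h(v)$.*

### Universality and complexity

For an integer $m\times m$ matrix $A$ put
$$\mathcal R_A=\mathbb C[x_1,\dots,x_m]\Big/\big(x_1^2,\dots,x_m^2,\ \textstyle\sum_jA_{ij}x_j\ \ (1\le i\le m)\big).$$
Every Artinian algebra $\mathbb C[y]/(\ell_1^2,\dots,\ell_m^2)$ with rational linear forms $\ell_j$ has this form. We say that $A$ has *width at most $b$* if all $|A_{ij}|\le b$, and $A_{ij}=0$ for $|i-j|>b$.

**Theorem B.** *For every $A$ there is a tensor product of evaluation modules whose space of invariants has dimension $\dim\mathcal R_A$. For every $A$ and every prime $p$ there is a word $w$ with*
$$h(w)\equiv\dim\mathcal R_A\pmod p.$$
*For fixed $p$ and bounded width, $w$ is computable from $A$ in polynomial time.*

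**Theorem C.** *For every prime $p$, deciding whether $p$ divides $h(w)$ is PSPACE-complete under polynomial-time many-one reductions.*

By Theorem A, this also holds for these tensor products of fundamental modules over any quantum affine algebra.

The usual formal meaning of "combinatorial interpretation" is membership in $\#\mathrm P$; see [IP]. Allowing signs gives the class GapP, which contains, for example, the Kronecker coefficients [BI]. The parity of a GapP function is decidable in $\oplus\mathrm P$, and $\oplus\mathrm P\subseteq\mathrm P^{\#\mathrm P}\subseteq\mathrm{PSPACE}$. Hence:

**Corollary 2.** *If $h\in\mathrm{GapP}$, then $\oplus\mathrm P=\mathrm P^{\#\mathrm P}=\mathrm{PSPACE}$. Barring this collapse, no condition checkable in polynomial time selects exactly $h(w)$ arc configurations, or $h(w)$ objects of any other kind of polynomial size.*

Theorems A, B and C are unconditional.

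**Sources of ideas.** Formal spectral parameters are used as in [KKK], and self-extensions obtained by differentiating the parameter appear in [CMY]. Lemma 3.3 generalizes the decompositions of $010$ and $0^21^20^2$ in [GM, §8.2]. The nested strings of §4 form a cluster in the sense of [HL]. Simulating machines by binomial ideals goes back to [MM, Ma].

We often omit the sign $\otimes$.

## 2. Proof of Theorem A

### 2.1. Three properties

Let $\Bbbk$ be the ground field. Write $V_a(x)$ for $V_a[[x]]$ with $e_0$ rescaled by $1+x$ and $f_0$ by $(1+x)^{-1}$. We use only the following properties.

**(V1)** $V_a^*\cong V_{a+1}$. Thus there are maps $\mathrm{coev}:\mathbf 1\to V_aV_{a+1}$ and $\mathrm{ev}:V_{a+1}V_a\to\mathbf 1$ satisfying the zigzag identities.

**(V2)** $V_w$ is simple if and only if no two letters of $w$ differ by exactly 1.

**(V3)** For $a<b$ there is an injective $\Bbbk[[x,y]]$-linear intertwiner
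$$R:V_a(x)V_b(y)\to V_b(y)V_a(x).$$
It is an isomorphism if $b>a+1$. If $b=a+1$, its cokernel is $\Bbbk[[x,y]]/(x-y)$ with the trivial action, and its specialization at $x=y=0$ has kernel $\operatorname{im}(\mathrm{coev})$ and image $\ker(\mathrm{ev})$.

For $\widehat{\mathfrak{sl}}_2$, (V1) and (V2) are standard [CP]. For (V3), put $z=q^{2(a-b)}(1+x)/(1+y)$. The $R$-matrix acts on the three-dimensional and one-dimensional $U_q\mathfrak{sl}_2$-components by $z-q^2$ and $1-zq^2$ respectively [GM, Prop. 2.8]. The first scalar is a unit. The second is a unit if $b>a+1$, and a unit times $x-y$ if $b=a+1$. This gives (V3).

For a general quantum affine algebra we use the following results of [KKKO] and [KKOP1, §§3–4] about real simple modules.

- The renormalized $R$-matrices between $M(x)N(y)$ and $N(y)M(x)$ depend only on $(1+x)/(1+y)$. Their composite is a unit times $(x-y)^{\mathfrak d(M,N)}$.
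- A product of real simple modules is simple exactly when $\mathfrak d=0$ for each pair of factors.
- $MN$ has simple head and simple socle. The specialized $R$-matrix identifies the head of $MN$ with the socle of $NM$. If $\mathfrak d(M,N)=1$, then $MN$ has length two.

Fundamental modules are *root modules* [KKOP2, §3]: they are real, and their iterated duals satisfy $\mathfrak d(V_a,V_b)=\delta_{|a-b|,1}$. This gives (V2) and all of (V3) except the description of the cokernel. The cokernel is killed by $x-y$, so it is the cokernel of $R|_{x=y}$. This map is the scalar extension of $R|_{x=y=0}$, whose cokernel is $\mathbf 1$. So (V1)–(V3) hold in all cases.

### 2.2. Deformed coinvariants

Let $S=\Bbbk[[x_1,\dots,x_m]]$ and
$$\mathbb V_w=V_{a_m+1}(x_m)\cdots V_{a_1+1}(x_1).$$
This is a free $S$-module that specializes to $V_w^*$. Let $M_w$ be its largest quotient on which the quantum affine algebra acts trivially. Taking this quotient is right exact and commutes with base change. Since $\operatorname{Hom}(V_w^*,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,V_w)$,
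$$h(w)=\text{the minimal number of generators of the }S\text{-module }M_w.\tag{1}$$
For $C\in\operatorname{Conf}(w)$ let $\mathfrak p_C=(x_i-x_j:\{i,j\}\in C)$. When we permute letters, we permute the variables with them. Let $w^\uparrow$ be the weakly increasing rearrangement of $w$.

**Lemma 2.1.** *The module $M_w$ has a filtration whose quotients are the $S/\mathfrak p_C$, one for each $C\in\operatorname{Conf}(w)$. There is an injection $M_w\to M_{w^\uparrow}$ whose cokernel is filtered by modules $S/\mathfrak p_C$ with $C\in\operatorname{Conf}(w^\uparrow)$.*

*Proof.* We induct on $m$, and then on the number of pairs $i<j$ with $a_i<a_j$. The empty word is clear.

Suppose $w$ is nonempty and weakly decreasing. Then $\operatorname{Conf}(w)=\varnothing$, and we must show that $h(w)=0$. Write $w=a^ku$ with $k\geq1$ and all letters of $u$ smaller than $a$. For $b\ge a$, (V1) and (V3) give
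$$\operatorname{Hom}(\mathbf 1,V_b^kV_u)\cong\operatorname{Hom}(V_{b+1}^k,V_u)\cong\operatorname{Hom}(\mathbf 1,V_uV_{b+2}^k)\cong\operatorname{Hom}(\mathbf 1,V_{b+2}^kV_u).$$
If $h(w)\neq0$, all the simple modules $V_{a+1+2j}^k$, $j\ge0$, therefore embed in $V_u$. They are pairwise non-isomorphic: for $c>b$, the module $V_{b-1}V_c^k$ is simple and $V_{b-1}V_b^k$ is not. This is impossible, since $V_u$ is finite-dimensional.

Otherwise choose $i$ with $a_i<a_{i+1}$, and let $w'$ be obtained by swapping these two letters. Then (V3) gives a map $\mathbb V_{w'}\to\mathbb V_w$. If $a_{i+1}>a_i+1$, it is an isomorphism, and the configurations of $w'$ and $w$ correspond.

If $a_{i+1}=a_i+1$, let $w''$ be obtained by deleting the two letters, and let $S''$ be its power series ring. We get an exact sequence
$$M_{w'}\longrightarrow M_w\longrightarrow M_{w''}\otimes_{S''}S/(x_i-x_{i+1})\longrightarrow0.\tag{2}$$
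The configurations of $w'$ correspond to those of $w$ that avoid the arc $\{i,i+1\}$. The configurations of $w''$ correspond to those that contain it.

By the inductive filtration, $x_i-x_{i+1}$ is a nonzerodivisor on $M_{w'}$. The first map in (2) becomes an isomorphism when this element is inverted. Hence that map is injective. Since $S/(x_i-x_{i+1})$ is flat over $S''$, we obtain the filtration of $M_w$.

Composing these injections while sorting $w$ proves the second assertion. ∎

In particular, $h(w)=0$ when $\operatorname{Conf}(w)=\varnothing$.

Suppose $\operatorname{Conf}(w)\ne\varnothing$ and $m=2n$. By Lemma 2.1, $M_w$ is Cohen–Macaulay of dimension $n$. Its associated primes are the $\mathfrak p_C$, and it has length one at each. Therefore
$$\operatorname{Ann}M_w=I_w:=\bigcap_C\mathfrak p_C.\tag{3}$$
The ring $S/I_w$ is the completed local ring of $Z_w$ at the origin.

**Lemma 2.2.** *If $w$ is weakly increasing and $\operatorname{Conf}(w)\neq\varnothing$, then $M_w\cong S/I_w$, and this ring is Gorenstein.*

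*Proof.* We first show by induction that $h\le1$ on weakly increasing words. For $\widehat{\mathfrak{sl}}_2$ this is in [BC] and [GM, Prop. 8.7].

We may assume $w=a^k(a+1)^lu$, where $k,l\ge1$ and all letters of $u$ exceed $a+1$. Let $T=\operatorname{coker}(\mathrm{coev})\cong\ker(\mathrm{ev})$, as in (V3). The zigzag identity gives
$$V_{a+1}V_aV_{a+1}=\big(V_{a+1}\otimes\operatorname{im}(\mathrm{coev})\big)\oplus\big(\ker(\mathrm{ev})\otimes V_{a+1}\big).$$
Hence $V_{a+1}T\cong TV_{a+1}$.

Now $V_w$ has the submodule $V_a^{k-1}V_{a+1}^{l-1}V_u$, with quotient $V_a^{k-1}TV_{a+1}^{l-1}V_u$. The quotient embeds in the word $a^{k-1}(a+1)^l\,a\,u$. This word has no arc configuration, so it has no invariants. Thus $h(w)\le1$ by induction, and (1) and (3) give $M_w\cong S/I_w$.

The number $n_a$ of arcs from letter $a$ to letter $a+1$ is the same in all configurations, because $n_{a-1}+n_a$ is the number of letters $a$. Let $Q_a(t)$ be a generic monic polynomial of degree $n_a$. Let $\Lambda$ be the polynomial ring in the $n$ coefficients of all the $Q_a$. Define $B$ as the quotient of $\Lambda[x_1,\dots,x_{2n}]$ by the $2n$ coefficient equations of
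$$\prod_{i:\,a_i=a}(t-x_i)=Q_{a-1}(t)Q_a(t)\qquad(a\in\mathbb Z).$$
The ring $B$ is a tensor product of splitting algebras. It is therefore finite free and generically étale over $\Lambda$, so it is a reduced complete intersection.

Successive division of monic polynomials expresses each $Q_a$ in terms of the $x_i$. Hence $\operatorname{Spec}B$ is a closed subscheme of $x$-space. Its points are those of $Z_w$, because every letter $a$ precedes every letter $a+1$. So $B=\Bbbk[Z_w]$. ∎

*Proof of Theorem A.* The functor $M^\vee=\operatorname{Ext}^n_S(M,S)$ is an exact duality on Cohen–Macaulay $S$-modules of dimension $n$ [BH, §3.3]. In particular, it preserves annihilators.

By Lemma 2.1, $M_{w^\uparrow}^\vee\to M_w^\vee$ is surjective. By Lemma 2.2, its source is cyclic. So $M_w^\vee\cong S/I_w$ by (3). Thus $S/I_w$ is Cohen–Macaulay, and
$$M_w\cong\operatorname{Ext}^n_S(S/I_w,S)$$
is its canonical module. By (1), $h(w)$ is the type of $S/I_w$.

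Since $Z_w$ is a cone, it is Cohen–Macaulay everywhere. The first $n$ power sums vanish simultaneously on $Z_w$ only at the origin. They form a system of parameters, which gives the socle formula. Finally, $Z_w$ is defined over $\mathbb Q$, so its type does not depend on $\Bbbk$. ∎

## 3. Strings and first-order deformations

From now on $U=U_q\widehat{\mathfrak{sl}}_2$, and modules are finite-dimensional of type 1. The *degree* of a nonzero module $N$ is its largest $\mathfrak{sl}_2$-weight. Its *top* $N^{\rm top}$ is the corresponding weight space.

### 3.1. Standard facts

See [CP] and [GM, §§2–3]. The *string* $[a,b]$ is the evaluation module of dimension $b-a+2$ with parameter $q^{a+b}$. Thus $[a,a]=V_a$. An empty string means $\mathbf 1$. We call $a+b$ the *level* of $[a,b]$.

**(F1)** Call $[a,b]$ and $[c,d]$ *linked* if $a<c\le b+1\le d$, or the same holds with the strings exchanged. Linked strings have levels differing by at least 2. A product of strings is simple exactly when no two factors are linked, and then its isomorphism class does not depend on the order.

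If $a<c\le b+1\le d$, there is a non-split exact sequence
$$0\to[a,c-2][b+2,d]\to[a,b][c,d]\to[a,d][c,b]\to0.$$
For $[c,d][a,b]$, the submodule and the quotient are exchanged. The four outer strings are linked neither to one another nor to $[a,b]$ or $[c,d]$.

**(F2)** A product of strings is generated by its top if, in every linked pair of factors, the one of smaller level comes first. This follows from (F1) and the theorem of [H] that a product of simple modules is generated by its top if each pair of factors, in the given order, is.

Let $\Pi=\bigoplus_a\mathbb Z\omega_a$. Put $\operatorname{wt}[a,b]=\omega_a+\dots+\omega_b$, and extend this additively to products of strings. For $\mu=\sum\mu_a\omega_a$ put $\deg\mu=\sum\mu_a$ and $\mu(r)=\sum\mu_aq^{2ar}$. If all $\mu_a\ge0$, there is a unique simple product of strings $L(\mu)$ of weight $\mu$.

**(F3)** Drinfeld's realization gives a triangular decomposition $U=U^-U^0U^+$. The commutative algebra $U^0$ is generated by $K^{\pm1}$ and elements $H_r$, $r\neq0$, which we normalize to act on $L(\mu)^{\rm top}$ by $\mu(r)$. On the top of a tensor product, $H_r$ acts by $H_r\otimes1+1\otimes H_r$. Rescaling $e_0,f_0$ by $z,z^{-1}$ is a Hopf automorphism, and it multiplies $H_r$ by $z^r$.

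Let $W(\pi)$ be the weakly decreasing word of weight $\pi$. By (F2) and duality, every nonzero submodule of $W(\pi)$ contains its top. So its socle is $L(\pi)$, and
$$\operatorname{Hom}(N,W(\pi))=0\quad\text{if }\deg N<\deg\pi.\tag{4}$$

**Lemma 3.1.** *Suppose $N$ is generated by its top. If $\deg N\ne\deg\pi$, then $\operatorname{Hom}(N,W(\pi))=0$. Otherwise this space is dual to*
$$N^{\rm top}\Big/\sum_r(H_r-\pi(r))N^{\rm top}.$$

*Proof.* A nonzero image of $N$ has degree $\deg N$ and contains the top of $W(\pi)$. This proves the first claim.

If the degrees agree, a homomorphism is determined by its restriction to the tops, which is $U^0$-linear. Conversely, let $N_0$ be the kernel of a nonzero $U^0$-linear map between the tops. Then $UN_0=U^-N_0$ meets $N^{\rm top}$ in $N_0$. So $N/UN_0$ is a highest $\ell$-weight module with simple quotient $L(\pi)\subset W(\pi)$, and the map extends to $N$. ∎

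### 3.2. Deformations

Let $\mathbb D=\mathbb C[\varepsilon]/(\varepsilon^2)$. Write $N_\pm$ for $N\otimes\mathbb D$ with $e_0$ rescaled by $1\pm\varepsilon$ and $f_0$ by its inverse. Products of such modules are taken over $\mathbb D$. The functors $N\mapsto N_\pm$ are exact and monoidal.

Call a module *pure of weight $\mu$* if all its composition factors are $L(\mu)$. Say that it has *direction* $\delta\in\Pi$ if its top can be identified with $\mathbb D$ so that $H_r$ acts by
$$\mu(r)+r\,\delta(r)\,\varepsilon .$$
The sign of $\delta$ is immaterial. Suppose $L_1\cdots L_s$ is a simple product of strings and $\sigma_i=\pm$. By (F3), $(L_1)_{\sigma_1}\cdots(L_s)_{\sigma_s}$ is pure of length two, with direction $\sum\sigma_i\operatorname{wt}L_i$. If this direction is nonzero, the module does not split, so it has simple socle.

**Lemma 3.2.** *For a string $X$, we have $X_+X_-\cong X^2\otimes\mathbb D\cong X_-X_+$ as $U\otimes\mathbb D$-modules.*

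*Proof.* Let $N$ be either product. Its direction is zero, so $U^0$ acts on its top by scalars. Choose a top vector $v\notin\varepsilon N$. The submodule $Uv$ is pure with one-dimensional top, so it is isomorphic to $X^2$. It maps onto $N/\varepsilon N$. Hence $Uv\otimes\mathbb D\to N$ is surjective, and it is bijective by dimension. ∎

**Lemma 3.3.** *Let $X,X'$ be linked strings, in either order. Let $L$ and $L'$ be the socles of $XX'$ and $X'X$. Then*
$$XX'X\cong XL\oplus XL',\tag{5}$$
$$X^2X'^2X^2\cong X^2L^2\ \oplus\ X^2L'^2\ \oplus\ X_-L_+L'_-X_+.\tag{6}$$
*The last summand is pure, with direction $\operatorname{wt}L-\operatorname{wt}L'$.*

*Proof.* By (F1), all products of copies of $X,L,L'$ are simple. The module $XX'X$ has length two and contains the non-isomorphic simple modules $LX$ and $XL'$. This proves (5).

The composition factors of $N=X^2X'^2X^2$ are $X^2L^2$, $X^2L'^2$, and $X^2LL'$ twice. We have $X^2X'^2\supset XLX'\cong LXX'\supset L^2$, and likewise $X'^2X^2\supset L'^2$. So the first two factors embed in $N$. By Lemma 3.2,
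$$N\oplus N\cong N\otimes\mathbb D\cong X_-(XX')_+(X'X)_-X_+\ \supset\ X_-L_+L'_-X_+.$$
The last module has simple socle, so one of its two projections to $N$ is injective. The three submodules of $N$ so obtained have no composition factors in common, and their lengths add up to four. This proves (6). ∎

## 4. Two gadgets

Put $\alpha_a=\omega_a+\omega_{a+1}$. These elements are linearly independent, so we may embed their span in $\bigoplus_{v\in\mathbb Z}\mathbb Z\mathbf e_v$ by
$$\alpha_a=\mathbf e_{a+1}-\mathbf e_a.$$
Each gadget below is a product of strings that decomposes into pure summands. One summand is *distinguished*. The *offset* of a summand is its weight minus the weight of the distinguished summand.

### 4.1. The triple gadget

**Lemma 4.1.** *The word*
$$G=V_{k+2}^2\,V_k^2\,V_{k+1}^2\,V_k^2\,V_{k+2}^2$$
*is a sum of six pure modules, involving only strings of levels $2k,2k+2,2k+4$. One of them, which we distinguish, has weight $\operatorname{wt}G-\alpha_k-\alpha_{k+1}$ and direction*
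$$\delta=\alpha_{k+1}-\alpha_k=\mathbf e_k-2\mathbf e_{k+1}+\mathbf e_{k+2}.$$
*The others have offsets $\delta,\ -\delta,\ \alpha_k,\ \alpha_{k+1},\ \alpha_k+\alpha_{k+1}$.*

*Proof.* Take $k=0$. Put $X=V_0$, $Z=V_2$, $T=[0,1]$ and $F=[0,2]$. Note that $X$ commutes with $T$ and $Z$. By (6) and Lemma 3.2,
$$X^2V_1^2X^2\cong X^2\oplus X^2T^2\oplus X_-T_-X_+\cong(\mathbf 1\oplus T^2\oplus T_-)X^2 .$$
Therefore $G\cong(Z^4\oplus Z^2T^2Z^2\oplus Z^2T_-Z^2)X^2$.

The composition factors of $ZT$ are $F$ and $X$. By (6), $Z^2T^2Z^2$ has three pure summands, with simple factors $Z^2F^2$, $Z^2FX$ and $Z^2X^2$. By Lemma 3.2 and (5),
$$Z^2T_-Z^2\cong Z_+(ZTZ)_-Z_+\cong Z_+Z_-F_-Z_+\ \oplus\ Z_+Z_-X_-Z_+.$$
In the order listed, the six summands of $G$ have weight $\operatorname{wt}G$ minus
$$2\alpha_0;\qquad 0,\ \alpha_1,\ 2\alpha_1;\qquad \alpha_0,\ \alpha_0+\alpha_1.$$
The last has direction $\omega_2-\omega_0=\alpha_1-\alpha_0$. ∎

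### 4.2. Simulating long strings by words

Fix a prime $p$ and a power $P$ of $p$. Let $\mathcal K$ be the split Grothendieck ring of $U$-modules. Write $N\approx N'$ if $N$ and $N'$ have the same degree $d$ and, modulo $p\mathcal K$, the difference $[N]-[N']$ is an integer combination of modules of degree at most $d-2P$. This is an equivalence relation, and it is compatible with tensor products.

Fix integers $u<v$ with $l=v-u\ge3$. Starting from $[u,v]$, delete alternately the right end and the left end. This gives nested strings
$$J_{l+1}=[u,v],\quad J_l=[u,v-1],\quad J_{l-1}=[u+1,v-1],\quad\dots,\quad J_1,\quad J_0=\mathbf 1.$$
They are pairwise unlinked, and $\deg J_i=i$. The nonempty ones have level $u+v-1$ or $u+v$.

Let $c_i$ be the letter in $J_{i+1}\setminus J_i$. Define words by
$$\Omega_1=J_1,\qquad\Omega_{i+1}=\Omega_i\,(V_{c_i}\Omega_i)^P.$$
The length of $\Omega_i$ is $2(P+1)^{i-1}-1$.

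**Lemma 4.2.** *For $1\le i\le l$ there is a product $Y_i$ of positive powers of $J_1,\dots,J_i$ such that $\Omega_i\approx Y_i$ and $\operatorname{wt}\Omega_i=\operatorname{wt}Y_i$.*

*Proof.* Take $Y_1=J_1$. Suppose $Y=Y_i$ has been constructed, and let $c=c_i$. By (5),
$$J_iV_cJ_i\cong J_i(J_{i+1}\oplus J'),$$
where $J'$ is $J_i$ with the end next to $c$ removed. For $i\ge2$, the string $J_{i-1}$ is $J_i$ with the other end removed. So (5) also gives
$$J_{i-1}J'J_{i-1}\cong J_{i-1}(J_iJ_{i-2}\oplus\mathbf 1).$$
Order the two copies of $Y$ in $YV_cY$ so that the middle reads $J_{i-1}J_iV_cJ_iJ_{i-1}$. We obtain $YV_cY\cong Y(T_0\oplus T_1\oplus T_2)$, where
$$T_0=\frac{YJ_{i+1}}{J_i},\qquad T_1=\frac{YJ_{i-2}}{J_{i-1}},\qquad T_2=\frac{Y}{J_iJ_{i-1}}.$$
Here division means omitting a tensor factor. For $i=1$, the summands are $T_0$ and $T_1=Y/J_1$ only.

The modules $Y$ and $T_j$ all commute. Iterating gives $Y(V_cY)^P\cong Y(\bigoplus_jT_j)^P$, whose class modulo $p$ is $\sum_j[YT_j^P]$. Since $\deg T_j\le\deg T_0-2$ for $j>0$, we can take $Y_{i+1}=YT_0^P$. ∎

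### 4.3. The edge gadget

**Lemma 4.3.** *The product of strings*
$$G=Y_l^2\;Y_{l-1}V_vY_{l-1}V_vY_{l-1}\;Y_l^2$$
*is a sum of pure modules, involving only strings of levels $u+v-1$ and $u+v$. One of them, which we distinguish, has weight $\operatorname{wt}G-\delta$ and direction*
$$\delta=\alpha_u+\dots+\alpha_{v-1}=\mathbf e_v-\mathbf e_u.$$
*Every other summand has offset in*
$$\{\delta,\ -\delta,\ \delta-\alpha_{v-1},\ -\alpha_{v-1},\ \delta-2\alpha_{v-1}\}.$$

*Proof.* Put $X=J_l=[u,v-1]$ and $X'=[u+1,v]$. By (5),
$$J_{l-1}V_vJ_{l-1}\cong J_{l-1}(X'\oplus J_{l-2}),$$
and $\operatorname{wt}X'-\operatorname{wt}J_{l-2}=\alpha_{v-1}$. The strings $J_i$ with $i<l$ commute with both $X$ and $X'$. So, up to outer tensor factors that are products of the $J_i$, the module $G$ is
$$X^2X'^2X^2\ \oplus\ (J_{l-2}X^2X'X^2)^{\oplus2}\ \oplus\ J_{l-2}^2X^4 .$$
The composition factors of $XX'$ are $\mathbf 1$ and $J_{l+1}J_{l-1}$, and the latter has weight $\delta$. By Lemma 3.3, the three terms give pure summands of weight $\operatorname{wt}G$ minus
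$$0,\ \delta,\ 2\delta;\qquad\alpha_{v-1},\ \alpha_{v-1}+\delta;\qquad2\alpha_{v-1}.$$
The summand of weight $\operatorname{wt}G-\delta$ occurs once, and it has direction $\delta$. ∎

## 5. Proof of Theorem B

Let $A$ be an $m\times m$ matrix of width at most $b$, where $b\geq1$.

### Step 1. A normal form for $\mathcal R_A$

We construct a set of *triples* and a set of *nodes* of types $0,1,2$. Each triple will be joined to exactly one node of each type, and we will have
$$\mathcal R_A\cong\mathbb C[x_t:t\text{ a triple}]\Big/\Big(x_t^2,\ \sum_{t\text{ joined to }\nu}x_t\ \ (\nu\text{ a node})\Big).\tag{7}$$

For column $j$ put $s_j=1+\sum_i|A_{ij}|$, and create triples $t^+_{j,s},t^-_{j,s}$ for $s\in\mathbb Z/s_j$. Join $t^+_{j,s}$ and $t^-_{j,s}$ to a new node of type 1. Join $t^-_{j,s}$ and $t^+_{j,s+1}$ to a new node of type 2. The relations at these nodes say exactly that the variable of $t^\pm_{j,s}$ equals $\pm x_j$, for a single variable $x_j$.

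For row $i$ create two nodes $i^+,i^-$ of type 0. Allocate $|A_{ij}|$ of the indices $s$ of column $j$ to row $i$. For these indices, join $t^\pm_{j,s}$ to $i^\pm$ if $A_{ij}>0$, and to $i^\mp$ if $A_{ij}<0$. One index of column $j$ remains. Join both of its triples to $j^+$, where their contributions cancel.

The relation at $i^\pm$ is now $\pm\sum_jA_{ij}x_j=0$. This proves (7).

### Step 2. Placing the gadgets

List the triples and nodes as follows. For $j=1,\dots,m+b$, list the triples of column $j$, then the nodes of column $j$, then the nodes of row $j-b$, omitting those that do not exist. Every triple precedes its three nodes, and is within $O(b^3)$ places of them.

If the $s$-th item is a triple $t$, put $k_t=10s$. If it is a node, place it at the integer $10s+5$. For each triple $t$ take four gadgets:

- the triple gadget with $k=k_t$;
- for $i=0,1,2$, the edge gadget $e_i(t)$ with $u=k_t+i$, where $v$ is the position of the type $i$ node joined to $t$.

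All edge lengths $l_e=v-u$ satisfy $3\le l_e=O(b^3)$. Put
$$\Delta=4\cdot\#\{\text{triples}\}+2\sum_el_e,$$
and let $P$ be the least power of $p$ with $2P>\Delta$.

Give a triple gadget the key $2k+4$ and an edge gadget the key $u+v$. Let $N$ be the tensor product of all the gadgets in weakly increasing order of key. Write $\delta_g$ for the direction attached to the gadget $g$. Let $\pi$ be the sum of the weights of the distinguished summands. Then
$$\deg\pi=\deg N-\Delta.\tag{8}$$

### Step 3. Computing $\operatorname{Hom}(N,W(\pi))$

Expand $N$ as a direct sum of modules $\bigotimes_gN_g$, where $N_g$ is a pure summand of the gadget $g$.

*Each such product is generated by its top.* The keys of triple gadgets are distinct and congruent to 4 modulo 20. The keys of edge gadgets are congruent to 5, 6 or 7 modulo 10. By Lemmas 4.1 and 4.3, the level of a string in an earlier $N_g$ therefore exceeds the level of a string in a later one by at most 1. So (F2) applies to the ordered product of the simple factors of the $N_g$. The module $\bigotimes N_g$ is filtered by copies of that product, so it too is generated by its top.

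By Lemma 3.1, $\bigotimes N_g$ can map nontrivially to $W(\pi)$ only if the offsets of the $N_g$ sum to zero.

*This forces every $N_g$ to be distinguished.* Define a linear functional $\phi$ as follows:

- $\phi(\mathbf e_{k_t+i})=i$ for $i=0,1,2$;
- $\phi(\mathbf e_v)=i$ if $v$ is the position of a node of type $i$;
- $\phi(\mathbf e_v)=3$ for all other $v$.

Then $\phi(\delta_g)=0$ for every gadget. For a triple gadget, $\phi(\alpha_k)=\phi(\alpha_{k+1})=1$. For an edge gadget, $v-1\equiv4\pmod{10}$, so $\phi(\alpha_{v-1})<0$. Thus $\phi$ is positive on every offset other than $0$ and $\pm\delta_g$.

If the offsets sum to zero, they must therefore be $f_g\delta_g$ with $f_g\in\{0,\pm1\}$. The coefficients of $\mathbf e_{k_t},\mathbf e_{k_t+1},\mathbf e_{k_t+2}$ in $\sum f_g\delta_g=0$ give
$$f_{e_0(t)}=f_t,\qquad f_{e_1(t)}=-2f_t,\qquad f_{e_2(t)}=f_t.$$
The middle equation forces $f_t=0$. So all $f_g$ vanish.

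*The distinguished product contributes $\dim\mathcal R_A$.* Its top is $\mathbb C[x_g]/(x_g^2)$, with one variable for each gadget. On it, $H_r-\pi(r)$ acts by multiplication by $r\sum_g\delta_g(r)x_g$.

The numbers $q^{2a}$ are distinct. By the Vandermonde determinant, these linear forms span the same space as the coordinates of the vector $\sum_gx_g\delta_g$. We may take these coordinates in the basis $\mathbf e_v$. The coordinates at $k_t,k_t+1,k_t+2$ give the relations
$$x_{e_0(t)}=x_t,\qquad x_{e_1(t)}=-2x_t,\qquad x_{e_2(t)}=x_t.$$
These eliminate the edge variables, whose squares then vanish automatically. The coordinate at a node becomes a nonzero multiple of its relation in (7). Lemma 3.1 now gives
$$\dim\operatorname{Hom}(N,W(\pi))=\dim\mathcal R_A.\tag{9}$$
This proves the first assertion of Theorem B, with the module $W(\pi)\otimes N^*$.

### Step 4. Passing to words

In every edge gadget replace each $Y_i$ by $\Omega_i$. This turns $N$ into a word $\widetilde N$, and $\widetilde N\approx N$ by Lemma 4.2.

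By (4), (8) and the choice of $P$, the additive function $\dim\operatorname{Hom}(-,W(\pi))$ vanishes on modules of degree at most $\deg N-2P$. So the word $w$ with $V_w=W(\pi)\otimes\widetilde N^*$ satisfies
$$h(w)=\dim\operatorname{Hom}(\widetilde N,W(\pi))\equiv\dim\mathcal R_A\pmod p.$$

Fix $p$ and $b$. There are $O(m)$ gadgets, $P=O(m)$, and all $l_e$ are bounded. So $\widetilde N$ has polynomial length, and its letters are $O(m)$. The weight $\pi$ is obtained from $\operatorname{wt}\widetilde N$ by the explicit subtractions in Lemmas 4.1 and 4.3. Hence $w$ is computable in polynomial time. ∎

## 6. Proof of Theorem C

### 6.1. Membership in PSPACE

By Theorem A we may take $q=2$. We may also shift the letters and shorten the gaps between them, without changing $\operatorname{Conf}(w)$, so that they lie in $[0,2m]$.

Then $h(w)$ is the dimension of the common kernel of $e_0,e_1,f_0,f_1,K-1$ on $V_w$. After clearing powers of 2, this is the nullity of a $(5\cdot2^m)\times2^m$ integer matrix whose entries are computable in polynomial time. Matrix rank is in NC [Mu], so it is computable in space polylogarithmic in the size of the matrix. Recomputing entries when they are needed gives $h(w)$ in polynomial space.

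### 6.2. Hardness

By Theorem B it suffices to prove the following.

**Proposition 6.1.** *Fix a prime $p$ and a language $\mathcal L\in\mathrm{PSPACE}$. From an input $\xi$ one can compute in polynomial time a matrix $A$, of width bounded independently of $\xi$, such that $p\mid\dim\mathcal R_A$ if and only if $\xi\in\mathcal L$.*

*Proof.* **The machine.** Take a deterministic one-tape machine that decides $\mathcal L$ on $n\ge2$ cells, with $n$ polynomial in $|\xi|$. Assume that its head moves at every step, and that its accepting state has no transitions. Omit all transitions that leave the $n$ cells.

Add a bounded number of states so that, from a new state `start` at cell 1, the machine overwrites the whole tape with the padded input, returns to cell 1, and begins its computation. These added transitions depend on the cell and on $\xi$. The state set $Q$ and the tape alphabet $\Gamma$ are fixed.

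Consider the undirected graph whose vertices are all machine configurations and whose edges are the transitions. Each configuration has at most one successor. So if a component contains an accepting configuration, every configuration in it leads to acceptance. All configurations in state `start` at cell 1 lie in a single component. That component contains an accepting configuration exactly when $\xi\in\mathcal L$. Let $c$ be the number of components with no accepting configuration.

**The encoding.** We use $p$ copies of this graph. Let
$$\Sigma=\{1,\dots,p\}\times(Q\sqcup\{\triangleright,\triangleleft\})\times\Gamma.$$
A configuration in a given copy is encoded by an element of $\Sigma^n$. Its first coordinate is the number of the copy. Its *markers*, the second coordinates, read $\triangleright\cdots\triangleright\,\kappa\,\triangleleft\cdots\triangleleft$, with the state $\kappa$ at the position of the head.

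Call $(s,t)\in\Sigma^2$ *allowed* if $s$ and $t$ belong to the same copy and their markers are
$$(\triangleright,\triangleright),\quad(\triangleright,\kappa),\quad(\kappa,\triangleleft)\quad\text{or}\quad(\triangleleft,\triangleleft),\qquad\kappa\in Q.$$
Call a symbol *forbidden at cell $i$* in the following cases:

- its marker is $\triangleleft$ and $i=1$, or its marker is $\triangleright$ and $i=n$;
- its marker is the accepting state;
- its marker is `start`, $i=1$, and it belongs to one of the copies $2,\dots,p$.

A transition across the boundary between cells $i$ and $i+1$, read in a suitable direction, replaces a pair $(s,t)$ with markers $(\kappa,\triangleleft)$ by a pair $(s',t')$ with markers $(\triangleright,\kappa')$.

**The algebra.** Take variables $y_{i,s}$ for $1\le i\le n$, where $s$ ranges over $\Sigma$ and over $p-1$ additional *dummy* symbols. Let $\mathcal B$ be the quotient of the polynomial ring by these relations:

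1. $y_{i,s}y_{i,t}=0$ for all symbols $s,t$, including dummies and including $s=t$;
2. $y_{i,s}y_{i+1,t}=0$ for all $(s,t)\in\Sigma^2$ that are not allowed;
3. $y_{i,s}y_{i+1,t}=y_{i,s'}y_{i+1,t'}$ for each transition, in each copy;
4. $y_{i,s}=0$ if $s$ is forbidden at cell $i$.

By relation 1, a nonzero monomial uses at most one variable from each cell. The other relations preserve the set $I$ of cells that carry a symbol of $\Sigma$, and they do not involve the dummies. Each cell outside $I$ is empty or carries a dummy, which gives $p$ choices. So $\dim\mathcal B$ is congruent modulo $p$ to the dimension of the part with $I=\{1,\dots,n\}$.

In that part, relations 2 and 4 kill every sequence that is not a configuration. Relation 3 preserves the set of configurations in both directions, and identifies adjacent configurations. So this part has a basis indexed by the components in which no forbidden symbol occurs.

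Copy 1 has $c$ such components. Each other copy has $c$ if $\xi\in\mathcal L$, and $c-1$ otherwise. Therefore
$$\dim\mathcal B\equiv\begin{cases}0\pmod p,&\xi\in\mathcal L,\\1\pmod p,&\xi\notin\mathcal L.\end{cases}$$

**Squares of linear forms.** All variables have square zero. So a monomial relation $yy'=0$ between distinct variables is equivalent to $(y+y')^2=0$. In relation 3, neither $(s,t')$ nor $(s',t)$ is allowed. Hence, modulo relations 1 and 2,
$$(y_{i,s}+y_{i+1,t}+y_{i,s'}-y_{i+1,t'})^2=2\,(y_{i,s}y_{i+1,t}-y_{i,s'}y_{i+1,t'}).$$
Thus $\mathcal B$ is defined by the squares of the variables, the linear relations 4, and the squares of certain linear forms $\ell$. Each $\ell$ has coefficients $0,\pm1$ and involves one cell or two adjacent cells.

For each $\ell$ add a variable $z_\ell$, and replace the relation $\ell^2=0$ by $z_\ell^2=0$ and $z_\ell-\ell=0$. Index the rows and columns of $A$ by all the variables. The row of $z_\ell$ is $z_\ell-\ell$. The row of a forbidden variable $y$ is $y$. All other rows are zero. Then $\mathcal R_A\cong\mathcal B$.

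Assign $z_\ell$ to the first cell occurring in $\ell$, and order the variables by cell. Each cell has a bounded number of variables, so $A$ has bounded width. ∎

This completes the proof of Theorem C.
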